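\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{quest}[thm]{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{notass}[prop]{Notation and Assumptions}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\trdeg}{\operatorname{tr.deg.}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{Ranks and minimal types in $\mathbb{Q}$ACFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
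Medvedev proved that fields with an action of $(\qq,+)$ have a model companion $\qq$ACFA, that it is simple but not supersimple, and that forking in it is algebraic dependence. We sharpen the failure of supersimplicity as far as ranks allow: the Lascar ranks of complete types in $\qq$ACFA are exactly the countable ordinals and $\infty$, and all of them occur inside one fixed field.

We then prove the Zilber Trichotomy for all minimal types of $\qq$ACFA, in every characteristic, with no hypothesis on their reducts or their transcendence degree. A minimal type that is not one-based is nonorthogonal to the field fixed by all of $\qq$, or to a field on which some named automorphism agrees with the Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about forking in existentially closed fields with automorphisms $\sigma_q$, $q\in\qq$, satisfying $\sigma_{q+r}=\sigma_q\sigma_r$.

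The main theorem of Medvedev's paper \cite{med} says that these fields are the models of a theory $\qq$ACFA, whose completions are simple but not supersimple, and in which forking independence of algebraically closed sets is algebraic independence. Later work has mostly asked which other groups admit such a model companion; see \cite{bk1,bk2,yan}. We keep the group $\qq$ and ask how complicated forking can be. For one automorphism the answer is in \cite{ch,chp}: Lascar ranks in ACFA are below $\omega^2$, and types of rank $1$ satisfy the Zilber Trichotomy. In $\qq$ACFA, the first of these statements fails as badly as it can in a countable theory, and the second holds in full.

\begin{thm}\label{rankthm}
In every completion of $\qq$ACFA, the Lascar ranks of complete types are exactly the countable ordinals and $\infty$. Each of these values is the rank of a $1$-type containing the formula $\sigma_1(x)=x$.
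\end{thm}

For $q\neq0$, let $F_q$ be the fixed field of $\sigma_q$, and let $F_\cap:=\bigcap_qF_q$. It is shown in \cite{med} that the supremum of the ranks of types in $F_1$ is $\infty$, while $F_\cap$ has rank $1$. No type of infinite ordinal rank appears there. We obtain such types by prescribing all extensions of a type. Call a subset of a partial order an \emph{upset} if it is closed upwards, and call a subset of a model \emph{closed} if it is model-theoretically algebraically closed.

\begin{thm}\label{posetthm}
Let $I$ be a countable partial order with a least element. In a monster model of $\qq$ACFA, there are a countable closed $E$, an element $a\in F_1$, and an order embedding $J\mapsto K_J$ of the upsets of $I$ into the closed sets, such that $K_\emptyset=E$, $K_I=\acl(Ea)$, and the following holds. For every closed $B\supseteq E$ there is an upset $J$ with
$$B\cap\acl(Ea)=K_J\quad\text{and}\quad a\ind_{K_J}B.$$
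\end{thm}

We turn to \emph{minimal} types, the complete types of rank $1$. In characteristic $\ell>0$, let $\Phi$ be the Frobenius automorphism and put $F_q^\Phi:=\{x\mid\sigma_q(x)=x^\ell\}$ for $q\ne0$. These fields also have rank $1$ \cite[Section 3.3]{med}. By the \emph{minimal fixed fields} we mean $F_\cap$ and, in positive characteristic, the fields $F_q^\Phi$.

\begin{thm}\label{trithm}
Every minimal type $p$ of $\qq$ACFA is exactly one of the following:
\begin{itemize}
\item trivial;
\item grouplike: one-based, and nonorthogonal to a quantifier-free type-definable subgroup, of rank $1$, of an algebraic group;
\item fieldlike: nonorthogonal to a minimal fixed field.
\end{itemize}
\end{thm}

Consequently, a type of finite rank is one-based exactly when all its extensions are orthogonal to the minimal fixed fields (Corollary \ref{finrank}).

The closest earlier results are Theorems 4 and 5 of \cite{med}. The former transfers one-basedness from the reducts to the full signature, and the latter treats types whose reduct to $\sigma_1$ is minimal. Such transfer cannot give Theorem \ref{trithm}. Indeed, Theorem \ref{posetthm} produces a minimal type of infinite transcendence degree which is one-based, although none of its reducts to one automorphism is (Corollary \ref{example}).

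Infinite transcendence degree also puts this type beyond the jet space method of Pillay and Ziegler \cite{pz}, which gives dichotomies for finite-dimensional types in characteristic zero; see Moosa and Scanlon \cite{ms} for a general version. For partial differential fields of characteristic zero, Le\'on S\'anchez \cite{ls} removed finite-dimensionality using the work of Moosa, Pillay and Scanlon \cite{mps}. We borrow from \cite{mps} the idea of using arcs, rather than jets, to relate a type to a vector space. Extracting a field from the slopes of a family of curves is of course the strategy of \cite{hz}. In our setting a transcendence degree count shows that the first moving coefficient of an arc is generic in an affine space. This count is insensitive to inseparability.

We do not settle the analogues of these results in infinite rank.

\begin{quest}
Is every regular type of $\qq$ACFA either locally modular, or nonorthogonal to a minimal fixed field or to the generic type of the field? Does Corollary \ref{finrank} hold for all types?
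\end{quest}

Section \ref{prelim} collects background. Section \ref{ranks} proves Theorems \ref{rankthm} and \ref{posetthm}, apart from a general upper bound recalled in the Appendix. Section \ref{fields} treats minimal types that are not one-based, and Section \ref{groups} completes the proof of Theorem \ref{trithm}. We assume basic simplicity theory, as in \cite{wag}, and naive algebraic geometry.

\section{Some model theory}\label{prelim}

\subsection{Notation and background.}

\textbf{Throughout, $\UU$ is a monster model of $\qq$ACFA, and types are complete types in finitely many variables over small closed sets.} We write $U$ for Lascar rank, also called SU-rank. Actions of $\qq$ need not be faithful. For a tuple $a$ and $S\subseteq\qq$, put $a_S:=(\sigma_q(a))_{q\in S}$.

\begin{fact}[\cite{med}, Theorem 1 and Section 3.2]\label{basic}
The theory of $\UU$ is simple and eliminates imaginaries, and $(\UU,\sigma_q)\models{\rm ACFA}$ for $q\neq0$. The closed sets are the algebraically closed subfields stable under $\qq$. Forking independence of closed sets over a common closed subset is algebraic independence.
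\end{fact}

Fields with a $\qq$-action amalgamate freely over an algebraically closed base. As $\qq$ACFA is their model companion, it follows that isomorphisms between closed sets are elementary, and that every small field with a $\qq$-action extending a closed set $E$ embeds in $\UU$ over $E$.

For closed $E\subseteq B$, let $\Cb_E(a/B)$ be the smallest closed $L$ with $E\subseteq L\subseteq B$ and $a\ind_LB$. It is the algebraic closure of $E$ and the fields of definition of the loci of the finite tuples $a_S$ over $B$. So it does not change in nonforking extensions, and it is algebraic over $E$ and a set of realizations of $\tp(a/B)$.

For $n\geq1$, put
$$d_n(a/E):=\trdeg\big(E(a_{\frac1n\zz})/E\big).$$
``For large $n$'' means for all multiples $n$ of some positive integer. If $E\subseteq B$ and $a\ind_EB$, then $d_n(a/B)=d_n(a/E)$ for all $n$. If $\acl(Ea)=\acl(Eb)$ for finite tuples $a$ and $b$, then $d_n(a/E)=d_n(b/E)$ for large $n$.

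\subsection{Minimal types.}

A type $p$ over $E$ is \emph{one-based} if $\Cb_E(\bar a/B)\subseteq\acl(E\bar a)$ for all closed $B\supseteq E$ and all finite tuples $\bar a$ of realizations of $p$. A minimal type is \emph{trivial} if pairwise independent realizations are independent. Two minimal types are \emph{nonorthogonal} if, for some closed $B$ containing both domains, they have realizations outside $B$ that are interalgebraic over $B$. A type is nonorthogonal to a type-definable set of rank $1$ if it is nonorthogonal to a minimal type in that set.

The following facts are standard. Nonorthogonality is an equivalence relation on minimal types, and it preserves triviality and one-basedness. Minimal types in a group of rank $1$ are not trivial, and those in a field of rank $1$ are not one-based. If $\tp(a/E)$ is minimal, every element of $\acl(Ea)\setminus E$ is interalgebraic with $a$ over $E$. \textbf{So we take minimal types to be $1$-types whenever this is convenient.}

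\begin{lem}\label{findeg}
If $\tp(a/E)$ is minimal, then $d_n(a/E)$ is finite for all $n$.
\end{lem}
\begin{proof}
Otherwise the element $a$ is transformally transcendental over $E$ with respect to $\sigma_{1/n}$ for large $n$, so $a_\qq$ is algebraically independent over $E$. Then $b:=\sigma_1(a)-a\notin E$. For each $e\in E$, the automorphism of the pure field $E(a_\qq)$ over $E$ that adds $e$ to every $\sigma_q(a)$ fixes $b_\qq$. Hence $a\notin\acl(Eb)$, contradicting minimality.
\end{proof}

\begin{fact}[\cite{vas,dpk}]\label{linear}
If a minimal type $p$ over $E_0$ is not one-based, then there are realizations $x,y$ of $p$ and a closed $B\supseteq E_0$ such that $U(xy/B)=1$ and $\Cb_{E_0}(xy/B)$ has rank at least $2$ over $E_0$.
\end{fact}

As usual, this family of plane curves can be cut down until two points determine a curve.

\begin{lem}\label{plane}
If a minimal type $p$ over $E_0$ is not one-based, then there are closed sets $E_0\subseteq E\subseteq L$ and realizations $x,y\notin L$ of $p$ such that
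\begin{enumerate}
\item $\acl(Lx)=\acl(Ly)$;
\item $U(L/Exy)=1$;
\item if $x'y'\equiv_Lxy$ and $x'\notin\acl(Lx)$, then $L\subseteq\acl(Exyx'y')$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $x,y$ as in Fact \ref{linear}, and let $L_0$ be the canonical base. If $x\in L_0$, then $L_0=\acl(E_0x)$ has rank $1$; so $x\notin L_0$, and likewise $y\notin L_0$. Thus $x$ and $y$ are interalgebraic over $E_0t$ for some finite tuple $t$ from $L_0$, and then $L_0=\acl(E_0t)$. Since $t$ is algebraic over $E_0$ and finitely many realizations of $p$, the rank $k:=U(L_0/E_0)\geq2$ is finite.

Let $C\supseteq E_0$ be closed with $L_0\not\subseteq C$, and let $z\models\tp(xy/L_0)$ with $z\ind_{L_0}C$. If $U(z/C)=1$, then $z\ind_CL_0$, so $C$ contains the canonical base $L_0$. Hence $U(z/C)=2$, and additivity of finite rank gives
$$U(L_0/Cz)=U(L_0/C)-1.$$
Choose realizations $z_1,\dots,z_{k-2}$ of $\tp(xy/L_0)$ which, together with $xy$, are independent over $L_0$. Put $E:=\acl(E_0z_1\dots z_{k-2})$ and $L:=\acl(EL_0)$. Then $x,y\notin L$ and (1) holds. Applying the displayed equality to $z_1,\dots,z_{k-2}$, $xy$ and $x'y'$ in turn gives (2) and (3).
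\end{proof}

\section{Ranks in $\qq$ACFA}\label{ranks}

\subsection{A tower of generic polynomial maps.}

The element $a$ of Theorem \ref{posetthm} will be a generic polynomial in a tuple from a much smaller fixed field. That tuple will in turn be given by generic polynomials in a tuple from a still smaller fixed field, and so on.

\begin{notass}\label{tower}
Let $I$ be a countable partial order with least element $0$, written as a union of finite sets $\{0\}=I_0\subseteq I_1\subseteq\cdots$. Let $k$ be the prime field. At each \emph{stage} $j\geq0$ we make the following choices.
\begin{itemize}
\item For each $\beta\in I_{j+1}$, take a block $X_\beta$ of $j+2$ variables.
\item Let $m_j$ be a multiple of $j+1$ that exceeds the number $(j+2)|I_{j+1}|$ of variables. Put $D_j:=(j+1)m_j$, $n_j:=m_0\cdots m_{j-1}$, and $\tau_j:=\sigma_{1/n_j}$. Thus $\tau_0=\sigma_1$, $\tau_{j+1}^{m_j}=\tau_j$, and $\qq=\bigcup_j\frac1{n_j}\zz$.
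\item For each $\gamma\in I_j$, let $f_{j,\gamma}$ be a tuple of $j+1$ polynomials of degree $D_j$ in the blocks $X_\beta$ with $\beta\geq\gamma$. Each has its own coefficient for every monomial of degree at most $D_j$ in these variables.
\end{itemize}
We require the coefficients of stage $j$ to be fixed by $\tau_j$. We also require the elements $\sigma_q(w)$, taken over all $j$, all coefficients $w$ of stage $j$, and all $q\in\qq/\frac1{n_j}\zz$, to be algebraically independent over $k$. Let $E$ be the closure of the set of coefficients.
\end{notass}

Such coefficients exist: let $\qq$ permute the variables of a rational function field over $\acl(\emptyset)$ accordingly, and embed it in $\UU$.

\begin{lem}\label{dominant}
Let $\gamma\in I_j$, and let $u=(u_\beta)_{\beta\in I_{j+1}}$ be values for the variables of stage $j$. Let $C$ be a field containing the coefficients of $f_{j,\gamma}$ and all $u_\beta$ with $\beta>\gamma$. If $u_\gamma$ is algebraically independent over $C$, then so is $f_{j,\gamma}(u)$.
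\end{lem}
\begin{proof}
Substitute $u_\beta$ for $X_\beta$ when $\beta>\gamma$. We get $j+1$ polynomials in $X_\gamma$ over $C$, whose homogeneous parts of degree $D_j$ do not involve the $u_\beta$ and so are generic forms. When the last variable is set to zero, these $j+1$ forms in $j+1$ variables have no common nonzero root, so they define a finite self-map of affine space. They are therefore algebraically independent over $C$, and so are polynomials having them as top-degree parts.
\end{proof}

\begin{lem}\label{exist}
There are tuples $a_j=(a_{j,\gamma})_{\gamma\in I_j}$ for $j\geq0$, with blocks of length $j+1$, such that each $a_j$ is fixed by $\tau_j$ and algebraically independent over $E$, and $a_{j,\gamma}=f_{j,\gamma}(a_{j+1})$ for all $\gamma\in I_j$.
\end{lem}
\begin{proof}
By saturation it suffices to find $a_0,\dots,a_N$ for each $N$. Choose $a_N$ in $F_\cap$ algebraically independent over $E$, and define the others by the equations. By downward induction, $a_j$ is fixed by $\tau_j$. Suppose that $a_{j+1}$ is algebraically independent over $E$, and extend the order on $I_{j+1}$ to a linear order $\prec$. By Lemma \ref{dominant}, $a_{j,\gamma}$ is algebraically independent over $E(a_{j+1,\beta}\mid\beta\succ\gamma)$, a field containing all $a_{j,\beta}$ with $\beta\succ\gamma$. So $a_j$ is algebraically independent over $E$.
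\end{proof}

\textbf{Fix such tuples, and put $a:=a_{0,0}\in F_1$.} For an upset $J$, let
$$a_{j,J}:=(a_{j,\beta})_{\beta\in J\cap I_j},\qquad K_J:=\bigcup_jE(a_{j,J})^{alg}.$$
The union is increasing and its $j$th term is stable under $\tau_j^{\pm1}$, so $K_J$ is closed. To $\gamma\in I$ we attach two upsets,
$$[\gamma):=\{\beta\mid\beta\geq\gamma\}\quad\text{and}\quad\gamma^*:=\{\beta\mid\beta\not\leq\gamma\}.$$
Since $\gamma^*$ contains every $\beta>\gamma$, iterating Lemma \ref{dominant} gives the following.

\begin{lem}\label{iterate}
Let $i\leq j$ and $\gamma\in I_i$. Let $C$ be a field containing $a_{j,\gamma^*}$ and the coefficients of all stages before $j$. Then $C$ contains $a_{i,\gamma^*}$, and if $a_{j,\gamma}$ is algebraically independent over $C$, then so is $a_{i,\gamma}$. \qed
\end{lem}

In particular, $a_{i,\gamma}$ is algebraically independent over $K_{\gamma^*}$. An upset that omits $\gamma$ is contained in $\gamma^*$. Therefore $K_J\subseteq K_{J'}$ if and only if $J\subseteq J'$.

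\subsection{Forking in the tower.}

An algebraic relation involves a fixed finite number of parameters. Far up the tower, these are too few to interfere with the genericity of the polynomials, and so the conjugates of the relation keep lowering the dimension.

\begin{lem}\label{key}
Let $B\supseteq E$ be closed and $\gamma\in I_i$. If $a_{i,\gamma}$ is algebraically dependent over $B(a_{i,\gamma^*})$, then $K_{[\gamma)}\subseteq B$.
\end{lem}
\begin{proof}
Choose a tuple $b$ from $B$, of finite length $r$, such that $a_{i,\gamma}$ is algebraically dependent over $k(b,a_{i,\gamma^*})$. Fix any $j\geq\max(i,r)$; it suffices to show that $a_{j+1,[\gamma)}$ lies in $B$. Write $z:=a_{j+1}$, $\tau:=\tau_{j+1}$, $m:=m_j$ and $D:=D_j$. Let $k_j$ be the field generated by all $\qq$-conjugates of the coefficients of the stages before $j$.

By Lemma \ref{iterate}, $a_{j,\gamma}$ is algebraically dependent over $k_j(b,a_{j,\gamma^*})$. So there is a component $g$ of $f_{j,\gamma}$ such that $g(z)$ is algebraic over $k_j(b,h(z))$, where $h$ lists all the other polynomials of stage $j$. For $0\leq s<m$, let $b_s,g_s,h_s$ be the images of $b,g,h$ under $\tau^s$. As $\tau$ fixes $z$ and stabilizes $k_j$,
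\begin{equation}\label{conj}
g_s(z)\in k_j(b_s,h_s(z))^{alg}.
\end{equation}

For $0\leq s\leq m$, let $C_s$ be the algebraic closure of the field generated over $k_j$ by the $b_t$ and the coefficients of the $h_t$ for all $t<m$, together with the coefficients of the $g_t$ for $t<s$. Then $C_0\subseteq\dots\subseteq C_m\subseteq B$. The coefficients of all the $g_t$ and $h_t$ are algebraically independent over $k_j$, and the $b_t$ have $rm$ coordinates in total. So if $g$ has $N$ coefficients, then for $s<m$,
\begin{equation}\label{lower}
\trdeg(C_{s+1}/C_s)\geq N-rm\geq N-D.
\end{equation}

Since $z$ has length less than $m$, there is $s<m$ with $\trdeg(z/C_s)=\trdeg(z/C_{s+1})$. The locus $Z$ of $z$ over $C_s$ is then also its locus over $C_{s+1}$. By \eqref{conj}, there is $P\in C_s[X,T]$ with $P(z,T)\neq0$ and $P(z,g_s(z))=0$. The polynomial $P(X,g_s(X))$ has coefficients in $C_{s+1}$, so it vanishes on all of $Z$.

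Suppose that some coordinate of $a_{j+1,[\gamma)}$ is not in $C_s$, and let $Y$ be the corresponding variable. Then $Y$ is nonconstant on $Z$. Choose points $w_0,\dots,w_D\in Z(C_s)$ with distinct $Y$-coordinates and with $P(w_t,T)\neq0$ for all $t$. Each $g_s(w_t)$ is a root of $P(w_t,T)$, so it lies in $C_s$. This gives $D+1$ affine-linear equations over $C_s$ for the $N$ coefficients of $g_s$. The monomials $1,Y,\dots,Y^D$ all occur in $g_s$, so the matrix of this system contains an invertible Vandermonde matrix of size $D+1$. Thus $\trdeg(C_{s+1}/C_s)\leq N-D-1$, contradicting \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{posetthm}]
Clearly $K_\emptyset=E$. Lemma \ref{key}, with $i=0$, $\gamma=0$ and $B=\acl(Ea)$, shows that $K_I=\acl(Ea)$.

Given a closed $B\supseteq E$, let $J:=\{\gamma\mid K_{[\gamma)}\subseteq B\}$. This is an upset, and $K_J\subseteq B$. By Lemma \ref{key}, for $\gamma\in I_j\setminus J$ the block $a_{j,\gamma}$ is algebraically independent over $B(a_{j,\gamma^*})$. In a linear extension of the order, everything after $\gamma$ belongs to $\gamma^*$. Hence $(a_{j,\gamma})_{\gamma\in I_j\setminus J}$ is algebraically independent over $B$, while the remaining blocks of $a_j$ lie in $K_J$. As this holds for all $j$, we have $K_I\ind_{K_J}B$. In particular, $K_I\cap B=K_J$.
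\end{proof}

\begin{proof}[Proof of Theorem \ref{rankthm}]
Algebraic types have rank $0$. For a countable ordinal $\alpha>0$, apply Theorem \ref{posetthm} to $I=\alpha$. The upsets are the intervals $[\beta,\alpha)$ with $\beta\leq\alpha$; let $p_\beta:=\tp(a/K_{[\beta,\alpha)})$. Up to an automorphism over its domain, every extension of $p_\beta$ has the form $\tp(a/B)$. So every forking extension of $p_\beta$ is conjugate to a nonforking extension of some $p_{\beta'}$ with $\beta'<\beta$. Conversely, each such $p_{\beta'}$ is a forking extension of $p_\beta$, because its domain contains new elements of $\acl(Ea)$. By induction, $U(p_\beta)=\beta$, and so $U(a/E)=\alpha$.

If instead $I$ contains an infinite descending sequence, it has an infinite increasing chain of upsets. This gives an infinite forking chain, so $U(a/E)=\infty$. No other values occur, by the Appendix.
\end{proof}

\section{Fields in $\qq$ACFA}\label{fields}

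\subsection{What follows from ACFA}

In this subsection $\sigma:=\sigma_1$, and the subscript $\sigma$ refers to the reduct $(\UU,\sigma)$. The \emph{fixed fields of ACFA} are the fixed fields of the automorphisms $\sigma^n\Phi^m$ with $n\geq1$ and $m\in\zz$, where $m=0$ in characteristic zero. We use the dichotomy of \cite{ch,chp} in the form obtained by applying it to the first step of a semi-minimal analysis.

\begin{fact}[see \cite{ch2}, Section 1]\label{acfa}
Let $E=\acl_\sigma(E)$, and suppose that $A=\acl_\sigma(Ea)$ has finite positive transcendence degree over $E$. Then one of the following holds.
\begin{enumerate}
\item Some tuple $b$ from $A$, not contained in $E$, has $\tp_\sigma(b/E)$ one-based.
\item There is $C=\acl_\sigma(C)\supseteq E$, linearly disjoint from $A$ over $E$, such that the compositum $CA$ contains an element $e\notin C$ of a fixed field of ACFA.
\end{enumerate}
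Moreover, a tuple that is $\sigma$-algebraic over $E$ and realizations of one-based $\sigma$-types over $E$ has a one-based $\sigma$-type over $E$.
\end{fact}

\begin{lem}\label{reduce}
If a minimal type $p=\tp(a/E)$ is not one-based, then there is a closed $B\supseteq E$ such that $\acl(Ba)\setminus B$ meets some $F_q$ or some $F_q^\Phi$.
\end{lem}
\begin{proof}
Fact \ref{acfa} applies by Lemma \ref{findeg}. Suppose that (1) holds; we argue as in \cite[Section 3.3]{med}. By minimality, $\acl(Ea)=E(b_\qq)^{alg}$. Each $\sigma_q$ is an automorphism of $(\UU,\sigma)$ stabilizing $E$, so each $\tp_\sigma(\sigma_q(b)/E)$ is one-based. The same goes for every realization of $p$. Hence, if $K=\acl(E\bar a)$ for a tuple $\bar a$ of realizations of $p$, every finite tuple $u$ from $K$ has a one-based $\sigma$-type over $E$. For closed $B\supseteq E$, the tuple $u$ is then algebraically independent from $B$ over $\acl_\sigma(Eu)\cap B$, and so over $K\cap B$. Thus $K\ind_{K\cap B}B$, and $p$ is one-based, a contradiction.

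So (2) holds. Choose an automorphism $\phi$ of $\UU$ over $E$ such that $B:=\phi(\acl(C))$ is independent from $a$ over $E$. By linear disjointness, $\phi|_C$ and the identity of $A$ give an isomorphism of $\sigma$-fields $CA\to\phi(C)A$. The image $e'$ of $e$ lies in $\acl(Ba)$ and is fixed by some $\sigma^n\Phi^m$. Also $e'\notin B$, since $\phi(C)A$ and $B$ are linearly disjoint over $\phi(C)$.

If $m=0$, then $e'\in F_n$. Otherwise put $q:=-n/m$ and $\rho:=\sigma_q^{-1}\Phi$, so that $\rho^m=\sigma^n\Phi^m$. The $\rho$-orbit of $e'$ is finite. Its elementary symmetric functions lie in $F_q^\Phi\cap\acl(Ba)$, and they cannot all lie in $B$.
\end{proof}

The work is to get from $F_q$ to $F_\cap$. By Section \ref{ranks}, lying in $F_q$ says little about a minimal type. What it does provide is an equivariant deformation.

\subsection{Arcs.}

Let $B$ be a closed set, or $\UU$. Put $\OO_B:=B[[\eps]]$ in characteristic zero, and $\OO_B:=\bigcup_iB[[\eps^{1/\ell^i}]]$ in characteristic $\ell$. This is a henselian local domain with residue field $B$, and it is perfect in positive characteristic. We let $\qq$ act on the coefficients of series.

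\begin{deff}
Let $E$ be closed, and let $R\subseteq\UU$ be a $\qq$-stable $E$-algebra. An \emph{arc of $R$ over $E$} is a $\qq$-equivariant $E$-algebra homomorphism $\lambda:R\to\OO_\UU$ such that $\lambda(u)$ has constant term $u$ for all $u\in R$. It is \emph{constant} if $\lambda(u)=u$ for all $u$. A type $\tp(a/E)$ is \emph{deformable} if $\acl(Ea)$ has a nonconstant arc over $E$.
\end{deff}

\begin{lem}\label{extend}
\begin{enumerate}
\item An arc of $R$ extends uniquely to $\acl(R)$. If it has values in $\OO_M$ for a closed $M\supseteq R$, then so does the extension.
\item Let $B\supseteq E$ be closed with $a\ind_EB$. Every arc of $\acl(Ea)$ over $E$ extends uniquely to an arc of $\acl(Ba)$ over $B$. In particular, $\tp(a/E)$ is deformable if and only if $\tp(a/B)$ is.
\end{enumerate}
\end{lem}
\begin{proof}
An arc $\lambda$ sends nonzero elements to units, so it extends uniquely to the fraction field, and then to its perfect closure. Let $u$ be algebraic over that field, with minimal polynomial $P$. By Hensel's Lemma, $P^\lambda$ has exactly one root with constant term $u$, and this root lies in $\OO_M$. So $\lambda$ has a unique extension to a homomorphism on $\acl(R)$ with the prescribed constant terms. Its conjugate by any $\sigma_q$ is another such extension, so it is equivariant. For (2), apply (1) to the ring generated by $B$ and $\acl(Ea)$, which is $B\otimes_E\acl(Ea)$.
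\end{proof}

\begin{lem}\label{arcsexist}
If $B$ is closed and $e\in F_q\setminus B$, then $\tp(e/B)$ is deformable.
\end{lem}
\begin{proof}
For $n\geq1$, let $\tau:=\sigma_{q/n}$, and let $X_n$ be the locus of $\bar e:=(e,\tau e,\dots,\tau^{n-1}e)$ over $B$. We seek a series $\tilde e=e+e_1\eps+e_2\eps^2+\cdots$, with all $e_i\in F_q$ and $e_1\neq0$, such that for every $n$ the tuple $(\tilde e,\tau\tilde e,\dots,\tau^{n-1}\tilde e)$ lies on $X_n$. Then $\sigma_r(e)\mapsto\sigma_r(\tilde e)$ defines a nonconstant arc of $B[e_\qq]$, and Lemma \ref{extend} finishes the proof. These requirements are a small set of formulas in the unknowns $e_i$, and those for a multiple of $n$ imply those for $n$. By saturation, we may fix $n$.

Let $\theta(z_0,\dots,z_{n-1}):=(\tau z_{n-1},\tau z_0,\dots,\tau z_{n-2})$. Its fixed points are the tuples $(z,\tau z,\dots,\tau^{n-1}z)$ with $\sigma_q(z)=z$. As $\theta$ fixes the generic point $\bar e$ and $\tau(B)=B$, the map $\theta$ preserves the set of points of $X_n$ over each ring $\UU[\eps]/(\eps^i)$. Since $B$ is algebraically closed, $\bar e$ is a smooth point of $X_n$. Also $d:=\dim X_n\geq1$.

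Suppose that $z=\bar e+w_1\eps+\dots+w_{i-1}\eps^{i-1}$ is fixed by $\theta$ and lies on $X_n$ modulo $\eps^i$. By smoothness, the $w\in\UU^n$ for which $z+w\eps^i$ lies on $X_n$ modulo $\eps^{i+1}$ form a nonempty affine space of dimension $d$. The semilinear map $\theta$ permutes this space, so in affine coordinates it is $v\mapsto A\tau(v)+b$ with $A$ invertible. The equation $\tau(v)=A^{-1}(v-b)$ has infinitely many solutions in the model $(\UU,\tau)$ of ACFA. So we can choose a nonzero $w_i$ in this space that is fixed by $\theta$. The first coordinate of $\bar e+\sum_iw_i\eps^i$ is the required series.
\end{proof}

\subsection{From arcs to the field $F_\cap$.}

\begin{lem}\label{affine}
Let $\tp(c/B)$ be a minimal $1$-type. Suppose that for every finite $S\subseteq\qq$, the locus $\Lambda_S$ of $c_S$ over $B$ is an affine subspace. Then $\tp(c/B)$ is nonorthogonal to $F_\cap$.
\end{lem}
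\begin{proof}
Take realizations $c',c''$ of $\tp(c/B)$ with $c,c',c''$ independent over $B$. Put $v:=c'-c''\neq0$, choose $s\in F_\cap\setminus\acl(Bvc)$, and let $e:=c-sv$. Then $c\ind_Bvs$, so $c_S$ is generic in $\Lambda_S$ over $\acl(Bvs)$. Translation by $sv_S$ preserves $\Lambda_S$, so $e_S=c_S-sv_S$ is also generic in $\Lambda_S$ over $\acl(Bvs)$. This holds for all $S$, so $e\ind_Bvs$. It follows that $s\notin B':=\acl(Bve)$. Since $c=e+sv$, the elements $c$ and $s$ are interalgebraic over $B'$.
\end{proof}

\begin{prop}\label{main}
A deformable minimal type $p$ is one-based or nonorthogonal to $F_\cap$.
\end{prop}
\begin{proof}
Suppose that the $1$-type $p$ is not one-based, and take $E,L,x,y$ as in Lemma \ref{plane}. We move $x$ along an arc, follow the curve coded by $L$, and watch how $y$ moves.

\emph{Step 1: moving along the curve.} By Lemma \ref{extend}, there is a nonconstant arc $\lambda$ of $\acl(Ex)$ over $E$. It has values in $\OO_B$ for some closed $B\supseteq\acl(Exy)$. After moving $B$ and $\lambda$ by an automorphism over $\acl(Exy)$, we may assume that $B\ind_{Exy}L$. Put $M:=\acl(BL)$, so that $U(M/B)=1$. Extend $\lambda$ to an arc $\acl(Lx)\to\OO_M$ over $L$, and put
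$$\tilde x:=\lambda(x)\in\OO_B,\qquad\tilde y:=\lambda(y)\in\OO_M.$$
By the uniqueness in Lemma \ref{extend}, $\tilde x\neq x$, so $\tilde x\notin M$.

Embed the fraction field of $\OO_M$, with its action, in $\UU$ over $M$, and identify it with its image. Let $N:=\acl(\OO_B)$. Comparing coefficients shows that $M$ and $\OO_B$ are linearly disjoint over $B$, so $M\ind_BN$. Now $\lambda$ is an isomorphism over $L$ between closed sets, so $\tilde x\tilde y\equiv_Lxy$. By parts (1) and (3) of Lemma \ref{plane}, $\tilde y\in\acl(L\tilde x)$ and $L\subseteq\acl(Exy\tilde x\tilde y)$. Therefore
\begin{equation}\label{inter}
\acl(N\tilde y)=\acl(NM)\neq N.
\end{equation}

\emph{Step 2: the first moving coefficient.} By \eqref{inter}, $\tilde y\notin\OO_B$. Its constant term $y$ is in $B$, so we can write
$$\tilde y=y^\circ+c\,\eps^\nu+(\text{terms of higher order}),$$
with $\nu>0$, $c\in M\setminus B$, and $y^\circ\in\OO_B$ the sum of the terms of order less than $\nu$. As $U(M/B)=1$, the type $\tp(c/B)$ is minimal and $M=\acl(Bc)$. By \eqref{inter}, $c$ and $\tilde y$ lie outside $N$ and are interalgebraic over $N$. So $\tp(c/B)$ is nonorthogonal to $p$. By minimality, $c\ind_BN$ and $\tilde y\ind_EN$. Hence for large $n$,
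\begin{equation}\label{count}
d_n(c/B)=d_n(c/N)=d_n(\tilde y/N)=d_n(\tilde y/E)=d_n(y/E).
\end{equation}

\emph{Step 3: this coefficient fills a tangent space.} Fix such an $n$, and let $d$ be the common value in \eqref{count}, which is finite by Lemma \ref{findeg}. Let $S\subseteq\frac1n\zz$ be any finite set so large that $c_S$ has transcendence degree $d$ over $B$. Let $Y$ be the locus of $y_S$ over $E$. Then $\dim Y\leq d$, and $y_S$ is a smooth point of $Y$, because $E$ is algebraically closed.

For $P$ in the ideal of $Y$ over $E$, we have $P(\tilde y_S)=0$. The coefficient of $\eps^\nu$ in the Taylor expansion of this equation around $y^\circ_S$ gives
$$\sum_{q\in S}\frac{\partial P}{\partial X_q}(y_S)\,\sigma_q(c)=-\big(\text{the coefficient of $\eps^\nu$ in }P(y^\circ_S)\big).$$
These are affine-linear equations for $c_S$ with coefficients in $B$, and their homogeneous parts define the tangent space of $Y$ at $y_S$. So $c_S$ lies in an affine subspace over $B$ of dimension at most $d$. Since $c_S$ has transcendence degree $d$ over $B$, this subspace is its locus.

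Every finite subset of $\qq$ is contained in such an $S$ for some large $n$, and coordinate projections of affine subspaces are affine subspaces. By Lemma \ref{affine}, $\tp(c/B)$ is nonorthogonal to $F_\cap$, and hence so is $p$.
\end{proof}

\begin{cor}\label{dichotomy}
A minimal type that is not one-based is nonorthogonal to a minimal fixed field.
\end{cor}
\begin{proof}
Let $p=\tp(a/E)$, and take $B$ and $e\in\acl(Ba)\setminus B$ from Lemma \ref{reduce}. By minimality, $a\ind_EB$ and $\acl(Ba)=\acl(Be)$. If $e\in F_q^\Phi$, we are done. If $e\in F_q$, then $p$ is deformable by Lemmas \ref{arcsexist} and \ref{extend}, and Proposition \ref{main} applies.
\end{proof}

\section{Groups in $\qq$ACFA, and the trichotomy}\label{groups}

As for ACFA in \cite{ch}, the group comes from a group configuration in the pure field. We need Hrushovski's theorem \cite[Chapter 5]{pil} for infinite tuples, as it is used in \cite{kp}. It then yields a $*$-definable group, which is a projective limit of algebraic groups by \cite{hru}. Projecting to one of these gives the following statement about pure fields.

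\begin{fact}\label{config}
Place six algebraically closed proper extensions of an algebraically closed field $E$, of any transcendence degree, at the six intersection points of four lines in general position. Suppose that on each line, each field is algebraic over the compositum of the other two, and that any three noncollinear fields are algebraically independent over $E$. Let $K_1,K_2,K_3$ be the fields on one line. Then there are an algebraically closed $E'\supseteq E$, algebraically independent from the configuration over $E$, a connected algebraic group $A$ over $E'$ of positive dimension, and generic points $g_i\in A((E'K_i)^{alg})$ with $g_1g_2=g_3$.
\end{fact}

\begin{prop}\label{group}
A nontrivial one-based minimal type $p$ is grouplike.
\end{prop}
\begin{proof}
Take a minimal dependent set of at least three realizations of $p$, and add all but three of them to the base. We get a closed $E$ and realizations $a,b,c\notin E$, pairwise independent over $E$, with $U(abc/E)=2$. Let $b'c'$ realize $\tp(bc/\acl(Ea))$ independently from $bc$ over $Ea$. These five elements have rank $3$ over $E$, and they are algebraic over $E$ and any three of $b,c,b',c'$. So any three of those four are independent.

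By one-basedness, $bb'$ and $cc'$ are independent over $D:=\acl(Ebb')\cap\acl(Ecc')$, so $U(bb'/D)=1$. Choose $d\in D\setminus E$. Then $U(bb'/Ed)=1$ and $U(d/E)=1$, and $d$ is not interalgebraic over $E$ with any of $b,c,b',c'$. Consider the four lines
$$abc,\qquad ab'c',\qquad dbb',\qquad dcc'.$$
On each line, each point is algebraic over $E$ and the other two. A noncollinear triple includes two points of some line, so its closure over $E$ contains that line and then a second one. Any two lines contain three of $b,c,b',c'$, so the triple is independent. By Fact \ref{basic}, the fields $\acl(Ea),\dots,\acl(Ed)$ satisfy the hypotheses of Fact \ref{config}; apply it to the line $abc$.

Types in the pure field over $E$ are stationary, so we may move $E'$, by an automorphism of the pure field fixing the configuration, to arrange that $\acl(E')\ind_Eabb'$. Replace $E$ by $\acl(E')$. By minimality, $g_1,g_2,g_3$ are now interalgebraic over $E$ with $a,b,c$ respectively. Put $g:=g_2$.

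For finite $S\subseteq\qq$, let $X_1,X_2,X_3$ be the loci over $E$ of $(g_1)_S,(g_2)_S,(g_3)_S$ in the algebraic group $\prod_{q\in S}A^{\sigma_q}$. The usual stabilizer argument applies. By pairwise independence, the $X_i$ have equal dimension and $X_1X_2\subseteq X_3$. Thus $xX_2=X_3$ for all $x\in X_1$. So the left stabilizer $H_S$ of $X_2$ contains a translate of $X_1$, and it follows that $X_2=H_Sg_S$. Define
$$H:=\{h\in A(\UU)\mid h_S\in H_S\text{ for all finite }S\subseteq\qq\}.$$
This subgroup is quantifier-free type-definable over $E$.

Let $h\in H$; in computing its rank we may assume that $h\ind_Eg$. Each $(hg)_S$ is then generic in the corresponding $X_2$ over $\acl(Eh)$. So $hg\ind_Eh$, and
$$U(h/E)=U(hg/Eg)\leq U(hg/E)=U(hg/Eh)=1.$$
Finally, let $g'\equiv_Eg$ be independent from $g$ over $E$. Then $g'g^{-1}\in H$ is interalgebraic with $g'$ over $\acl(Eg)$. So $H$ has rank $1$ and is nonorthogonal to $p$.
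\end{proof}

\begin{proof}[Proof of Theorem \ref{trithm}]
The three cases are exhaustive by Corollary \ref{dichotomy} and Proposition \ref{group}. They are exclusive because grouplike and fieldlike types are nontrivial, and fieldlike types are not one-based.
\end{proof}

\begin{cor}\label{finrank}
A type $p$ of finite rank is one-based if and only if all its extensions are orthogonal to the minimal fixed fields.
\end{cor}
\begin{proof}
Extensions of one-based types are one-based, and so are minimal types nonorthogonal to them. This gives one direction. Conversely, $p$ is analysable in minimal types, each nonorthogonal to an extension of $p$ \cite{wag}. Under the orthogonality hypothesis, these are one-based by Corollary \ref{dichotomy}. In a simple theory, a type analysable in one-based types is one-based \cite{wag2}.
\end{proof}

We end with the example promised in the introduction.

\begin{cor}\label{example}
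In every characteristic, there is a one-based minimal type $\tp(a/E)$ with $a\in F_1$ such that $\acl(Ea)$ has infinite transcendence degree over $E$. For no $q\neq0$ is its reduct to $\sigma_q$ one-based.
\end{cor}
\begin{proof}
Take $I=\{0\}$ in Section \ref{ranks}. The type is minimal, and $\acl(Ea)$ contains the algebraically independent tuples $a_j$, of length $j+1$. It is orthogonal to $F_\cap$, since $\acl(Bs)=B(s)^{alg}$ for closed $B$ and $s\in F_\cap$.

Suppose that $e\in F_q^\Phi\cap\acl(Ba)$, with $B\supseteq E$ closed. Then $e$ is algebraic over $B(u)$ for a finite tuple $u$ from $F_1$. For each positive integer $i$ with $iq\in\zz$, the automorphism $\sigma_{-iq}$ stabilizes $B(u)$ and sends $e$ to $e^{1/\ell^i}$. So these two elements have the same degree over $B(u)$, and $e^{1/\ell^i}\in B(u,e)$. As $B(u,e)$ is finitely generated over $B$, this forces $e\in B$.

By Corollary \ref{dichotomy}, the type is one-based. Its reduct to $\sigma_q$ is a nonalgebraic type in the fixed field of a power of $\sigma_q$, and no such type of ACFA is one-based \cite[Section 1]{ch2}.
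\end{proof}

\section*{Appendix}

Ordinal ranks in a countable simple theory are known to be countable; compare \cite{lange}. For completeness, here is a proof for $\qq$ACFA.

Let $U(p)<\infty$. By local character, we may assume that $p$ is over a countable closed set $E$. For $n\geq0$, let $\mathcal X_n$ be the set of types $\tp(a,b_1,\dots,b_n/E)$, where $a\models p$, the $b_i$ are $\omega$-tuples, and $a$ forks with $b_i$ over $Eb_1\dots b_{i-1}$ for each $i$. By Fact \ref{basic}, such forking means that some finite tuple of conjugates of coordinates of $a$ is algebraically independent over one countable field and dependent over another. So $\mathcal X_n$ is a Borel subset of a compact metrizable type space.

On the disjoint union of the $\mathcal X_n$, put $t'\prec t$ when $t'\in\mathcal X_{n+1}$ restricts to $t\in\mathcal X_n$. This Borel relation is well-founded, since $U(p)<\infty$. By local character, every forking extension of a type over a countable set has the same rank as a forking extension over a countable set. So by induction, the $\prec$-rank of $\tp(a,b_1,\dots,b_n/E)$ is $U(a/Eb_1\dots b_n)$. A well-founded analytic relation on a Polish space has countable rank \cite[Theorem 31.1]{kec}. Hence $U(p)<\omega_1$.

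\end{document}
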